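\documentclass[a4paper,12pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,mathrsfs,times,natbib}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\expn}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\Np}{\mathscr{N}_p}
\newcommand{\bn}[1]{[\![#1]\!]}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Exact rates for the hybrid block bootstrap of sample quantiles under strong mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how accurately the hybrid block bootstrap, which joins $b$ resampled blocks of length $\ell$, can estimate the distribution of a sample quantile. Suppose that the strong mixing coefficients are $O(t^{-\beta})$ and the marginal density is Lipschitz. For every $\beta>1$, the smallest worst-case error in Kolmogorov distance has exact order $n^{-(\beta-1)/(3\beta-1)}$, attained by $b\asymp\ell\asymp n^{\beta/(3\beta-1)}$. The previous bound was at best $n^{-(\beta-1)/(3\beta+3)+\delta}$, at a fixed argument and for $\beta>5$. Under geometric mixing the exact order is $n^{-1/3}(\log n)^{2/3}$, and it becomes $n^{-1/3}$ when observations cannot cluster near the quantile. We also find the minimax rate over all estimators, for every $\beta>1$ and every H\"older exponent $s>0$ of the density. The hybrid bootstrap attains it if and only if $s\le 1-1/\beta$.
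\end{abstract}

\section{Introduction}

The limiting variance of a sample quantile of a stationary series involves two unknowns: the marginal density and a long-run variance. A resampling scheme has to estimate both. For independent data only the density matters, and the bootstrap error can be reduced from $n^{-1/4}$ to $n^{-1/3}$ by drawing resamples smaller than the sample \citep{SB}.

For dependent data, the standard schemes are the moving block bootstrap (MBB) of \citet{Kunsch} and \citet{LS}, and subsampling \citep{PR94}. Consistency of block bootstraps for quantiles was proved by \citet{SL} and \citet{SW}. Under geometric mixing, \citet{Sun} obtained the almost sure rate $n^{-1/4}\log\log n$ for the MBB.

The closest work to ours is that of \citet{KLY17}, published in revised form as \citet{KLY21}; we quote the former version. They let the number of blocks $b$ vary freely, and bound the error of the resulting hybrid bootstrap at a fixed argument when the mixing coefficients are $O(t^{-\beta})$ with $\beta>5$. After optimisation their bound is at best $O_p(n^{-(\beta-1)/(3\beta+3)+\delta})$ for each $\delta>0$. It is $O_p(n^{-1/3+\delta})$ when the mixing is faster than any power. We know of no later improvement. As these are upper bounds, they leave three questions open. What is the true rate? Does it persist for weaker mixing? Can another estimator do better?

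We answer these questions for all $\beta>1$, which is the range of exponents for which the long-run variance is guaranteed to be finite. Theorem~\ref{thm:upper} gives a sharper bound, uniform in the argument and in the process. Theorem~\ref{thm:lower} gives a matching lower bound over all pairs $(b,\ell)$. Theorem~\ref{thm:minimax} gives the minimax rate over all estimators.

The proofs need a Berry--Esseen bound under strong mixing alone. The rate $n^{-1/2}$ of \citet{LSun} for quantiles requires $\beta>12$ and further structural conditions, and that of \citet{Jirak} for sums concerns functions of independent innovations. Slower rates for strongly mixing sums go back to \citet{Tik}; see also \citet{DMR}. Lemma~\ref{lem:cf} gives a short proof of the rate $n^{-(\beta-1)/(2\beta)}$ for bounded summands. It uses the centred moments of Statulevi\v{c}ius \citep{SS}, also called Boolean cumulants, in a recursion similar to that of \citet{Heinrich} for $m$-dependent variables. Our maximal inequalities use the random-sign device of \citet[Chapter~7]{Rio}.

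The results are stated in \S~\ref{sec:theory}, and a minimax estimator is described in \S~\ref{sec:procedure}. The examples in \S~\ref{sec:examples} include the processes behind the lower bounds. Proofs are in \S~\ref{sec:proofs}.

\section{Problem Setting}

Let $(X_t)_{t\in\mathbb Z}$ be strictly stationary with marginal distribution function $F$. Its strong mixing coefficients are
\[
\alpha(t)=\sup\big\{|\prob(E\cap E')-\prob(E)\prob(E')|:\ E\in\sigma(X_u,u\le0),\ E'\in\sigma(X_u,u\ge t)\big\},\quad t\ge1,
\]
and we put $\alpha(0)=1$. Fix $p\in(0,1)$. Write $\xi_p=F^{-1}(p)=\inf\{y:F(y)\ge p\}$ and $\hat\xi_n=F_n^{-1}(p)$, where $F_n$ is the empirical distribution function of $X_1,\dots,X_n$. The object to be estimated is
\[
G_n(x)=\prob\big(\sqrt n(\hat\xi_n-\xi_p)\le x\big),\qquad x\in\mathbb R,
\]
and errors are measured in the supremum norm $\|\cdot\|$. The long-run variance at level $y$ is
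\[
\sigma^2(y)=\sum_{t\in\mathbb Z}\Cov\big(\ind\{X_0\le y\},\ind\{X_t\le y\}\big).
\]

\subsection{The Block Bootstrap}

Let $1\le\ell\le n$, $b\ge1$ and $n'=n-\ell+1$. Draw $J_1,\dots,J_b$ independently and uniformly from $\{1,\dots,n'\}$, and set
\[
U_i(y)=\frac1\ell\sum_{t=i}^{i+\ell-1}\ind\{X_t\le y\},\qquad
\tilde F_n(y)=\frac1{n'}\sum_{i=1}^{n'}U_i(y),\qquad
F_n^*(y)=\frac1b\sum_{j=1}^bU_{J_j}(y).
\]
Let $\tilde\xi_n=\tilde F_n^{-1}(p)$ and $\xi_n^*=F_n^{*-1}(p)$, and write $\prob^*$ for probability given the data. The hybrid estimator is
\[
\hat G_n(x)=\prob^*\big(\xi_n^*-\tilde\xi_n\le xh\big),\qquad\text{where } h=(b\ell)^{-1/2}.
\]
Subsampling corresponds to $b=1$ and the MBB to $b=\lfloor n/\ell\rfloor$. The pair $(b,\ell)$ is non-random.

\subsection{Classes of Processes}

Fix $s>0$ and a constant $A$, sufficiently large in terms of $p$ and $s$. Let $\Np=[\xi_p-A^{-1},\xi_p+A^{-1}]$. We always assume that $\sigma^2(\xi_p)\ge A^{-1}$, and that $F$ has on $\Np$ a derivative $f\ge A^{-1}$ whose H\"older norm of order $s$ is at most $A$. The last condition means that, with $k=\lceil s\rceil-1$, the functions $f,\dots,f^{(k)}$ are bounded by $A$ and $|f^{(k)}(y)-f^{(k)}(y')|\le A|y-y'|^{s-k}$. Thus $s=1$ is the Lipschitz case.

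We consider three classes, each with an exponent $\beta$ and a modulus $\omega$ on $(0,1]$. Throughout,
\[
\nu=1-1/\beta .
\]
\begin{description}
\item[Class $\mathcal P_\beta$, $1<\beta<\infty$.] Here $\alpha(t)\le At^{-\beta}$, and $\omega(h)=h^\nu$.
\item[Class $\mathcal G$.] Here $\alpha(t)\le Ae^{-t/A}$, and $\omega(h)=h\log(e/h)$. We take $\beta=4$.
\item[Class $\mathcal R_\beta$, $3<\beta<\infty$.] Here $\omega(h)=h$. The class consists of the members of $\mathcal P_\beta$ for which
\begin{equation}\label{eq:regular}
\sum_{t\ne0}\ \operatorname*{ess\,sup}_{u\in\Np}\ d_{\rm TV}\big(\mathcal L(X_t\mid X_0=u),\mathcal L(X_t)\big)\le A .
\end{equation}
\end{description}
Every $O_p$ statement below is uniform over the class in question.

\section{Theoretical Results}\label{sec:theory}

Define
\[
B_\ell=\frac1\ell\sum_{k=1}^\ell k^{1-\beta},\qquad
D_n=\Big(\frac\ell n\Big)^{1/2}\big(1+\ell^{1-\beta/2}\log n\big).
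\]
Since $\beta-1\ge\nu$, we always have $B_\ell=O(\ell^{-\nu})$. When $\beta>2$ and $\ell$ is at least a positive power of $n$, we have $B_\ell\asymp\ell^{-1}$ and $D_n\asymp(\ell/n)^{1/2}$.

\begin{thm}\label{thm:upper}
Suppose that $\ell\ge n^\delta$ for some $\delta>0$, that $\ell=O(b)$, and that $b\ell=O(n)$. In each of the three classes,
\[
\|\hat G_n-G_n\|=O_p\big(\epsilon_n+n^{-\nu/2}\big),\qquad
\epsilon_n=h^s+\omega(h)+\frac1h\sqrt{\frac{\omega(h)}n}+B_\ell+D_n .
\]
\end{thm}

\begin{thm}\label{thm:lower}
In each of the classes $\mathcal P_\beta$ and $\mathcal G$ there is $c>0$ with the following property. For all large $n$, all $b\ge1$ and all $1\le\ell\le n$, some process in the class satisfies
\[
\prob\bigg(\|\hat G_n-G_n\|\ge c\Big\{\omega(h)+\frac1{\bar h}\sqrt{\frac{\omega(\bar h)}n}\Big\}\bigg)\ge\frac14,
\qquad \bar h=\max(h,n^{-1/2}).
\]
\end{thm}

\begin{thm}\label{thm:minimax}
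Let $\beta>1$, $s>0$ and
\[
\rho(s)=\min\Big\{\frac s2,\ \frac\nu2,\ \frac{s}{2s+2-\nu}\Big\}.
\]
\begin{itemize}
\item[(i)] There is $c>0$ such that, for all large $n$ and every estimator $\check G_n$ based on $X_1,\dots,X_n$, some process in $\mathcal P_\beta$ satisfies $\prob(\|\check G_n-G_n\|\ge cn^{-\rho(s)})\ge c$. For $\mathcal R_\beta$ with $s=1$, the same holds with $n^{-1/3}$ in place of $n^{-\rho(s)}$.
\item[(ii)] The estimator \eqref{eq:plugin} satisfies $\|\check G_n-G_n\|=O_p(n^{-\rho(s)})$ in $\mathcal P_\beta$.
\end{itemize}
\end{thm}

We call a rate \emph{exact} if it is attained by some $(b,\ell)$ and is a worst-case lower bound for all $(b,\ell)$. The theorems have the following consequences.

\begin{description}
\item[Case (i).] Polynomial mixing.

Let $\gamma=\min(s,\nu)$ and $b\asymp\ell$, with $n^\delta\le\ell=O(n^{1/2})$. The inequality $3-\beta<2-\nu$ holds for all $\beta>1$, so Theorem~\ref{thm:upper} reduces to
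\begin{equation}\label{eq:simple}
\|\hat G_n-G_n\|=O_p\big(\ell^{-\gamma}+n^{-1/2}\ell^{1-\nu/2}\big).
\end{equation}
The choice $b\asymp\ell\asymp n^{1/\max(2,\,2\gamma+2-\nu)}$ gives the rate $n^{-\rho(\gamma)}$. This rate is exact, by Theorem~\ref{thm:minimax} if $s\le\nu$ and by Theorem~\ref{thm:lower} if $s>\nu$. Since $\rho(s)>\rho(\nu)$ for $s>\nu$, the optimally tuned hybrid bootstrap is minimax if and only if $s\le1-1/\beta$.

In particular, for any $s\ge\nu$,
\[
b\asymp\ell\asymp n^{\beta/(3\beta-1)}\quad\text{gives the exact rate}\quad n^{-(\beta-1)/(3\beta-1)} .
\]
For such $s$, Theorem~\ref{thm:lower} also shows that \eqref{eq:simple} is the true worst-case order for each $\ell$ in its range. For the MBB it gives the lower bound $n^{-\nu/4}$, which is attained at $\ell\asymp n^{1/2}$. Table~\ref{tab} compares the exponents.

\item[Case (ii).] Geometric mixing, $s\ge1$.

The choice $b\asymp\ell\asymp(n\log n)^{1/3}$ gives the rate $n^{-1/3}(\log n)^{2/3}$, which is exact by Theorem~\ref{thm:lower}. So the factor $n^\delta$ in the earlier bound can be reduced to a logarithm, but it cannot be removed uniformly over $\mathcal G$.

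\item[Case (iii).] The class $\mathcal R_\beta$, $s=1$.

The choice $b\asymp\ell\asymp n^{1/3}$ gives $O_p(n^{-1/3})$. By Theorem~\ref{thm:minimax}, no estimator has a better rate.
\end{description}

\begin{table}[ht]
\centering
\caption{\label{tab}Exponents $a$ in the rate $n^{-a}$ for a Lipschitz density. The earlier bounds hold at a fixed argument and carry an extra factor $n^\delta$.}
\medskip
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|cc}
Estimator & \citet{KLY17}, $\beta>5$ & Sharp exponent, $\beta>1$\\ \hline
MBB, best $\ell$ & $\min\big\{\frac{\beta-5}{2(\beta-1)},\frac{\beta-3}{4(\beta+1)}\big\}$ & $\frac{\beta-1}{4\beta}$\\
Hybrid, $b\asymp\ell\asymp n^{1/3}$ & $\frac{\beta-2}{3(\beta+1)}$ & $\frac{\beta-1}{3\beta}$\\
Hybrid, best $(b,\ell)$ & at most $\frac{\beta-1}{3(\beta+1)}$ & $\frac{\beta-1}{3\beta-1}$\\
Best of all estimators & --- & $\min\big\{\frac{\beta-1}{2\beta},\frac{\beta}{3\beta+1}\big\}$
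\end{tabular}
\end{table}

\begin{remark}
\citet{KLY17} state their theorem for a density bounded away from zero and infinity, but the expansions in their proof treat $f$ and $\sigma$ as Lipschitz at $\xi_p$. This is why we compare at $s=1$. Some smoothness of $f$ is necessary for a uniform polynomial rate, because $\rho(s)\to0$ as $s\to0$. We assume no smoothness of $\sigma$.
\end{remark}

\begin{remark}\label{rem:sat}
The term $\omega(h)$ has no counterpart in the earlier bound. It arises because $\hat G_n(x)$ depends on the block variance at the level $\tilde\xi_n+xh$, rather than at $\xi_p$. Strong mixing makes $\sigma^2$ continuous only with modulus $\omega$. This is what prevents the hybrid bootstrap from exploiting smoothness of $f$ beyond order $\nu$.
\end{remark}

\section{A Procedure Attaining the Minimax Rate}\label{sec:procedure}

Remark~\ref{rem:sat} suggests estimating the two unknowns separately. Let $K$ be a continuously differentiable kernel supported in $[-1,1]$, with $\int K=1$ and $\int u^jK(u)\,du=0$ for all integers $1\le j<s$. Put
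\[
\hat f=\frac1{nw}\sum_{t=1}^nK\Big(\frac{X_t-\hat\xi_n}w\Big),\qquad w=n^{-1/\max(2,\,2s+2-\nu)} .
\]
Let $\hat\sigma_\ell^2(y)=(\ell/n')\sum_{i=1}^{n'}\{U_i(y)-\tilde F_n(y)\}^2$ be the MBB variance estimator. We use the flat-top combination of \citet{PR95},
\[
\check\sigma^2=2\hat\sigma_{2\ell}^2(\hat\xi_n)-\hat\sigma_\ell^2(\hat\xi_n),\qquad \ell=\lceil n^{1/(2\beta)}\rceil .
\]
With $\Phi$ the standard normal distribution function, the estimator is
\begin{equation}\label{eq:plugin}
\check G_n(x)=\Phi\big(x\hat f/\check\sigma\big).
\end{equation}
If $\hat f\le0$ or $\check\sigma^2\le0$, we set $\check G_n=\Phi$.

\section{Examples}\label{sec:examples}

\begin{example}[Gaussian processes]
Let $(Y_t)$ be a standardised stationary Gaussian process with absolutely summable autocorrelations $\varrho_t$. Given $Y_0=u$, the law of $Y_t$ is $N(\varrho_tu,1-\varrho_t^2)$. Its total variation distance from $N(0,1)$ is at most a constant times $|\varrho_t|(1+|u|)$. Hence \eqref{eq:regular} holds for both $X_t=Y_t$ and $X_t=Y_t^2$. Case (iii) therefore gives the rate $O_p(n^{-1/3})$ whenever $\beta>3$ and $\sigma^2(\xi_p)>0$. This covers the ARMA and squared ARMA models simulated by \citet{KLY17}.
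\end{example}

\begin{example}[Clustering near the quantile]\label{ex:cluster}
Let $w>0$ be small and $\J=[-w,w]$. Put $L=\lceil w^{-1/\beta}\rceil$ for $\mathcal P_\beta$ and $L=\lceil\log(1/w)\rceil$ for $\mathcal G$, so that $wL\asymp\omega(w)$. Define $\pi$ by $(1-\pi)^L=1-2w$; then $\pi\asymp w/L$. Let $g$ be a density on $[-p,1-p]$ with $1/2\le g\le2$ and $\int_\J g=2w$.

Take three independent i.i.d.\ sequences: $\zeta_t$ Bernoulli$(\pi)$, $M_t$ with density proportional to $g\ind_\J$, and $O_t$ with density proportional to $g\ind_{\J^c}$. Call $t$ \emph{covered} if $\zeta_u=1$ for some $u\in(t-L,t]$, and let $u(t)$ be the largest such $u$. At uncovered times put $X_t=O_t$. At covered times put $X_t=M_{u(t)}$ for the \emph{sticky} process, and $X_t=M_t$ for the \emph{fresh} process. Both are stationary with marginal density $g$.
\end{example}

We record three properties of these processes. First, $(X_u)_{u\ge t}$ is independent of $(X_u)_{u\le0}$ if $t\ge L$. If $1\le t<L$, it is unchanged by setting $\zeta_u=0$ for all $u\le0$, unless time $0$ is covered. Hence
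\begin{equation}\label{eq:clustermix}
\alpha(t)\le2w\,\ind\{t<L\},\qquad t\ge1,
\end{equation}
which is at most $2t^{-\beta}$, respectively $2e^{-t}$.

Second, conditioning on $(\zeta_t,M_t)_{t\in\mathbb Z}$ shows that $\sigma^2(\xi_p)\ge p(1-p)/2$ for small $w$. So both processes belong to the class whenever $g$ satisfies the H\"older condition.

Third, consider two sticky processes with densities $g$ and $g'$, and let $L\le n$. The sample is a function of the $\zeta_u$ for $1-L<u\le n$, of the corresponding $M_u$ with $\zeta_u=1$, and of $O_1,\dots,O_n$. The expected number of such $M_u$ is $O(nw/L)$. Bounding Kullback--Leibler divergences by $\chi^2$ divergences, we find that the laws of the two samples satisfy
\begin{equation}\label{eq:KL}
{\rm KL}\le Cn\Big\{\frac1L\int_\J(g-g')^2+\int_{\J^c}(g-g')^2\Big\}.
\end{equation}
The same bound holds for two fresh processes if $g=g'$ on $\J$.

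\section{Proofs}\label{sec:proofs}

The positive constants $C,c$ may change from line to line. They depend only on $p,s,\beta,A$ and the constants in the hypotheses. We take $n$ large, write $\|\cdot\|_q$ for the $L^q$ norm, and put $\tau=\sigma(\xi_p)/f(\xi_p)\asymp1$.

For bounded complex variables separated by a time gap $t$, we use the standard inequality $|\expn UV-\expn U\expn V|\le16\alpha(t)\|U\|_\infty\|V\|_\infty$. For an interval $I\subset\Np$, let
\[
\kappa_t(I)=\sup\big\{|\Cov(g(X_0),g'(X_t))|:\ |g|\le\ind_I,\ |g'|\le1\big\}.
\]
Then $\kappa_t(I)\le C\min\{|I|,\alpha(|t|)\}$. Sum this bound over $t$, or use \eqref{eq:regular} in the class $\mathcal R_\beta$. In all three classes we get
\begin{equation}\label{eq:cov}
\sum_{t\in\mathbb Z}\kappa_t(I)\le C\omega(|I|),\qquad
|\sigma^2(y)-\sigma^2(y')|\le C\omega(|y-y'|)\quad(y,y'\in\Np).
\end{equation}
Also $h\le\omega(h)\le Ch^\nu$. Moreover $\omega(\lambda h)\le C\lambda^c\omega(h)$ for $\lambda\le1$, and $\omega(\lambda h)\le\lambda\omega(h)$ for $1\le\lambda\le1/h$.

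We need the Rosenthal inequality of \citet[Theorem~6.3]{Rio}. Let $q>2$, let $Y_t$ be a centred function of $X_t$, and let $Q$ be a common upper bound for the tail quantile functions of $|Y_1|,\dots,|Y_m|$. Then
\[
\expn\Big|\sum_{t=1}^mY_t\Big|^q\le C_q\Big[\Big(\sum_{t,t'\le m}|\Cov(Y_t,Y_{t'})|\Big)^{q/2}+m\sum_{k=0}^{m-1}(k+1)^{q-2}\int_0^{\alpha(k)}Q^q\Big].
\]
Put $v(g)=\sum_{t\in\mathbb Z}|\Cov(g(X_0),g(X_t))|$. For $|g|\le1$ and $|a_t|\le2$ it follows that
\begin{equation}\label{eq:ros}
\expn\Big|\sum_{t=1}^ma_t\{g(X_t)-\expn g(X_t)\}\Big|^q\le C\Big[\{mv(g)\}^{q/2}+m\sum_{k=0}^{m-1}(k+1)^{q-2}\min\{\alpha(k),\expn|g(X_0)|\}\Big].
\end{equation}

Finally, we use the following elementary fact. Let $H$ be a distribution function and $n^{-1}\le\epsilon\le n^{-c}$. Then
\begin{equation}\label{eq:fact}
\begin{gathered}
H(x)=\Phi\big(x/\tau+O((1+x^2)\epsilon)\big)+O(\epsilon)\ \text{ uniformly in }|x|\le\log n\\
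\text{implies}\quad\|H-\Phi(\cdot/\tau)\|=O(\epsilon).
\end{gathered}
\end{equation}
This follows from the mean value theorem for $|x|\le\log n$, and from monotonicity elsewhere.

\begin{lem}\label{lem:cf}
Let $(Y_t)$ be stationary and centred, with $|Y_t|\le1$ and $\alpha(t)\le At^{-\beta}$ for some $\beta>1$. Suppose that $\sigma^2=\sum_t\Cov(Y_0,Y_t)\ge(2A)^{-1}$, and put $S_m=Y_1+\dots+Y_m$. There are $\theta_0,C>0$, depending only on $A$ and $\beta$, such that for all $m\ge1$ and $|\theta|\le\theta_0$,
\begin{equation}\label{eq:cf}
\big|\expn e^{i\theta S_m}-e^{-m\sigma^2\theta^2/2}\big|\le C\big(|\theta|^\nu e^{-m\sigma^2\theta^2/4}+|\theta|^{\beta-1}\big).
\end{equation}
Consequently $\sup_z|\prob(S_m\le z\sigma\sqrt m)-\Phi(z)|\le Cm^{-\nu/2}$.
\end{lem}

\begin{proof}
Let $\Pi V=V-\expn V$, and define the multilinear form
\[
\langle V_1,\dots,V_k\rangle=\expn\big[V_1\Pi\big(V_2\Pi(\cdots\Pi V_k)\big)\big].
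\]
For $k\ge2$ it vanishes if the first or last entry is $1$. An interior entry $1$ may be deleted, since $\Pi^2=\Pi$. Because $\expn[U\Pi V]=\expn[V\Pi U]$, the form equals the covariance of $V_j\Pi(\cdots\Pi V_1)$ and $V_{j+1}\Pi(\cdots\Pi V_k)$. So if a time gap $t$ separates the first $j$ entries from the rest,
\begin{equation}\label{eq:bracket}
|\langle V_1,\dots,V_k\rangle|\le2^{k+2}\alpha(t)\prod_i\|V_i\|_\infty .
\end{equation}

Take $0<\theta\le\theta_0$. Put $L=\lfloor1/\theta\rfloor$, $\lambda=\sigma^2\theta^2/2\asymp\theta^2$, $V_t=e^{i\theta Y_t}$ and $\varphi_m=\expn e^{i\theta S_m}$, with $\varphi_0=1$. Writing the identity as $\expn+\Pi$ after $V_1$, then after $V_2$, and so on, gives
\begin{equation}\label{eq:renewal}
\varphi_m=\sum_{k=1}^{\min(m,L)}a_k\varphi_{m-k}+R_m,\qquad a_k=\langle V_1,\dots,V_k\rangle .
\end{equation}
Here $R_m=0$ for $m\le L$, and $R_m=\langle V_1,\dots,V_L,V_{L+1}\cdots V_m\rangle$ for $m>L$.

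Substitute $V_t=1+W_t$, where $|W_t|\le\theta$, and let $r_k=\Cov(Y_0,Y_k)$. Clearly $a_1=1-\theta^2r_0/2+O(\theta^3)$. For $2\le k\le L$, $a_k$ is the sum of $\langle W_{t_1},\dots,W_{t_j}\rangle$ over $j\ge2$ and $1=t_1<\dots<t_j=k$. For given $j$ there are at most $k^{j-2}/(j-2)!$ terms, and each has a gap of at least $k/j$. The term with $j=2$ is $-\theta^2r_{k-1}+O(\theta^3k^{-\beta})$. By \eqref{eq:bracket}, the remaining terms total at most
\[
C\theta^2k^{-\beta}\sum_{j\ge3}\frac{2^jj^\beta(k\theta)^{j-2}}{(j-2)!}\le C\theta^3k^{1-\beta}.
\]
Therefore
\[
|a_k|\le C\theta^2k^{-\beta}\quad(2\le k\le L),\qquad
\sum_{k=1}^La_k=1-\lambda+O\big(\theta^2(L^{1-\beta}+B_L)\big)=e^{-\lambda}+O(\theta^{2+\nu}).
\]
In $R_m$ we expand only the first $L$ entries. There are at most $L^{j-1}/(j-1)!$ nonzero terms with $j$ entries $W_t$, and each has a gap of at least $L/j$. Hence
\[
|R_m|\le C\theta L^{-\beta}\sum_{j\ge1}\frac{2^jj^\beta(L\theta)^{j-1}}{(j-1)!}\le C\theta^{1+\beta}.
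\]

By \eqref{eq:renewal},
\[
|\varphi_j-\varphi_{j-1}|\le C\theta^2\max_{1\le k\le\min(j,L)}|\varphi_{j-k}|+C\theta^{1+\beta}.
\]
In particular $|\varphi_m-e^{-m\lambda}|\le C\theta$ for $m\le L$. For $m>L$, let $\varphi_m^{\max}$ be the maximum of $|\varphi_j|$ over $\max(0,m-2L)\le j<m$. Replace each $\varphi_{m-k}$ in \eqref{eq:renewal} by $\varphi_{m-1}$. The error is at most
\[
C\sum_{k=2}^L\theta^2k^{1-\beta}\big(\theta^2\varphi_m^{\max}+\theta^{1+\beta}\big)\le C\big(\theta^3\varphi_m^{\max}+\theta^{2+\beta}\big),
\]
and so
\begin{equation}\label{eq:onestep}
|\varphi_m-e^{-\lambda}\varphi_{m-1}|\le C\big(\theta^{2+\nu}\varphi_m^{\max}+\theta^{1+\beta}\big).
\end{equation}

Put $u_m=\theta^\nu e^{-m\lambda/2}+\theta^{\beta-1}$. We prove by induction that $|\varphi_m-e^{-m\lambda}|\le Ku_m$ for a large constant $K$. This holds for $m\le L$. Suppose it holds at all indices below some $m>L$. Since $L\lambda=O(\theta)$, we have $\varphi_m^{\max}\le2(e^{-m\lambda}+Ku_m)$. Also
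\[
e^{-\lambda}u_{m-1}\le(1-c\theta^2)u_m,\qquad\theta^{2+\nu}e^{-m\lambda}+\theta^{1+\beta}\le\theta^2u_m .
\]
Thus \eqref{eq:onestep} gives
\[
|\varphi_m-e^{-m\lambda}|\le\big\{K(1-c\theta^2+C\theta^{2+\nu})+C\theta^2\big\}u_m\le Ku_m,
\]
provided $C\theta_0^\nu\le c/2$ and $K\ge2C/c$. This proves \eqref{eq:cf}.

Esseen's smoothing inequality, applied on $|\theta|\le\Theta$, bounds the Kolmogorov distance by
\[
C\big\{m^{-\nu/2}+\Theta^{\beta-1}+(\Theta\sqrt m)^{-1}\big\}.
\]
Take $\Theta=\theta_0m^{-1/(2\beta)}$.
\end{proof}

\begin{lem}\label{lem:true}
In each class, $\|G_n-\Phi(\cdot/\tau)\|\le C(n^{-s/2}+n^{-\nu/2})$.
\end{lem}

\begin{proof}
Let $|x|\le\log n$ and $y=\xi_p+xn^{-1/2}$. By Lemma~\ref{lem:cf},
\[
G_n(x)=\prob(F_n(y)\ge p)=\Phi\big(\sqrt n\{F(y)-p\}/\sigma(y)\big)+O(n^{-\nu/2}).
\]
Now $\sqrt n\{F(y)-p\}=xf(\xi_p)+O((1+x^2)n^{-\min(s,1)/2})$. By \eqref{eq:cov}, $\sigma(y)=\sigma(\xi_p)+O((1+|x|)n^{-\nu/2})$. Apply \eqref{eq:fact}.
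\end{proof}

Define $Z(y)=\sqrt n\{\tilde F_n(y)-F(y)\}$.

\begin{lem}\label{lem:local}
The following hold in each class, for all $1\le\ell\le n$.
\begin{itemize}
\item[(i)] $\expn Z(y)^2\le C$, and $\prob(|\tilde\xi_n-\xi_p|>u)\le C/(nu^2)$ for $0<u\le1$.
\item[(ii)] If $cn^{-1/2}\le w\le n^{-c}$, then
\[
\expn\sup_{|y-\xi_p|\le2w\log n}\frac{|Z(y)-Z(\xi_p)|}{1+|y-\xi_p|/w}\le C\sqrt{\omega(w)} .
\]
\end{itemize}
\end{lem}

\begin{proof}
Each observation lies in at most $\min(\ell,n')$ blocks. Hence
\[
Z(g):=\int g\,dZ=n^{-1/2}\sum_{t=1}^na_t\{g(X_t)-\expn g(X_t)\},\qquad0\le a_t\le n/\max(\ell,n')\le2 .
\]
Part (i) follows from $\sum_t\alpha(t)\le C$ and Chebyshev's inequality.

For (ii), it suffices to show that every interval $I\subset\Np$ of length $w\ge cn^{-1/2}$ satisfies
\begin{equation}\label{eq:modulus}
\expn\sup_{y,y'\in I}|Z(y)-Z(y')|\le C\sqrt{\omega(w)} .
\end{equation}
Indeed, we may then sum over the intervals $\xi_p\pm2^kw$, using $\sum_k2^{-k}\omega(2^kw)^{1/2}\le C\omega(w)^{1/2}$.

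Fix $q\in(2,\beta+1)$ for $\mathcal P_\beta$, and $q=4$ for the other two classes. For $|g|\le\ind_I$, inequality \eqref{eq:ros} gives
\begin{equation}\label{eq:Zq}
\expn|Z(g)|^q\le C\big\{v(g)^{q/2}+n^{1-q/2}w^{1-(q-1)/\beta}\big\}\le C\big\{v(g)^{q/2}+n^{-a}\omega(w)^{q/2}\big\}
\end{equation}
for some constant $a\in(0,1)$. To check the last step in $\mathcal P_\beta$, note that the second term divided by $\omega(w)^{q/2}$ equals $(nw^{1+1/\beta})^{1-q/2}$, and $nw^{1+1/\beta}\ge cn^{\nu/2}$. In the other classes this ratio is at most $n^{-1}w^{-1-3/\beta}\le Cn^{-(1-3/\beta)/2}$.

For $0\le k\le N=\lceil\log_2n\rceil$, divide $I$ into $2^k$ equal half-open intervals $I_{k,j}$. Let $m=\min\{k,\lfloor(a/2)\log_2n\rfloor\}$. With independent random signs $\varepsilon_j$, put
\[
g_i=\sum_{j:\,I_{k,j}\subset I_{m,i}}\varepsilon_j\ind_{I_{k,j}},\qquad i=1,\dots,2^m .
\]
For real numbers $z_j$ we have $\max_j|z_j|^q\le(\sum z_j^2)^{q/2}\le\expn_\varepsilon|\sum\varepsilon_jz_j|^q$. Therefore
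\[
\expn\max_j|Z(\ind_{I_{k,j}})|^q\le\expn_\varepsilon\sum_i\expn|Z(g_i)|^q .
\]
Fix the signs $\varepsilon_j$. Let $\eta_{it}$ be the sign of $\Cov(g_i(X_0),g_i(X_t))$, and let $\varepsilon_i'$ be new random signs. The $g_i$ have disjoint supports, so
\[
\sum_i|\Cov(g_i(X_0),g_i(X_t))|=\expn_{\varepsilon'}\Cov\Big(\sum_i\varepsilon_i'g_i(X_0),\sum_i\varepsilon_i'\eta_{it}g_i(X_t)\Big)\le\kappa_t(I).
\]
By \eqref{eq:cov}, $\sum_iv(g_i)\le C\omega(w)$ and $\max_iv(g_i)\le C\omega(2^{-m}w)\le C2^{-cm}\omega(w)$. Then \eqref{eq:Zq} yields
\[
\expn\max_j|Z(\ind_{I_{k,j}})|^q\le C\omega(w)^{q/2}(2^{-cm}+2^mn^{-a})\le C\omega(w)^{q/2}2^{-cm}.
\]
The increment of $Z$ from the left end of $I$ to a point of the finest grid is a sum of at most one dyadic increment from each level. Taking $q$th roots and summing over $k\le N$, we bound the expected maximum over that grid by $C\omega(w)^{1/2}(1+Nn^{-c})$. Between grid points, monotonicity of $\tilde F_n$ and $F$ adds at most $C\sqrt n\,w2^{-N}\le C\omega(w)^{1/2}$. This proves \eqref{eq:modulus}.
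\end{proof}

For a bounded function $H$ of $(X_1,\dots,X_\ell)$, let $\overline H$ be its average over the $n'$ blocks, and put
\[
\bn H=n^{-1/2}\big(\ell^{1/2}\|H\|_2+\ell^{(1-\beta)/2}\|H\|_\infty\big).
\]

\begin{lem}\label{lem:block}
Let $\ell\le n/2$, and let $H(y)$, $y\in[y_-,y_+]$, be bounded complex functions of $(X_1,\dots,X_\ell)$. Suppose that $y\mapsto H(y)$ is almost surely continuous at each fixed point, and has total variation at most $\mathcal V$, a bounded function of the same block. Then
\[
\Big\|\sup_y|\overline{H(y)}-\expn H(y)|\Big\|_2\le C\big(\bn{H(y_-)}+\bn{\mathcal V}\log n\big).
\]
\end{lem}

\begin{proof}
For a single function $H$, bound the covariances at lags below $2\ell$ by $\|H\|_2^2$, and the others by the mixing inequality. This gives $\|\overline H-\expn H\|_2\le C\bn H$.

By the Jordan decomposition we may now assume that $H(y)$ is real and nondecreasing, with $H(y_-)=0$ and $H(y_+)\le\mathcal V$. Its mean is continuous. Take nested dyadic partitions, of levels $0$ to $N=\lceil\log_2n\rceil$, each of which splits $\expn H(y_+)$ into equal increments. Let $H_j$ be the increments of $H$ at one level. Any signed sum of them is bounded by $\mathcal V$, so
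\[
\expn\max_j|\overline{H_j}-\expn H_j|^2\le\expn_\varepsilon\Var\Big(\sum_j\varepsilon_j\overline{H_j}\Big)\le C\bn{\mathcal V}^2 .
\]
Take square roots and sum over the $N+1$ levels. Between grid points, monotonicity adds at most $\expn\mathcal V/n\le\bn{\mathcal V}$.
\end{proof}

For the next lemma, put
\[
I_n=[y_-,y_+]=[\xi_p-2h\log n,\ \xi_p+2h\log n],\qquad T(y)=\sqrt\ell\{U_1(y)-F(y)\}.
\]
Let $\sigma_\ell^2(y)=\expn T(y)^2$. The covariance inequality gives $|\sigma_\ell^2(y)-\sigma^2(y)|\le CB_\ell$.

\begin{lem}\label{lem:boot}
Under the hypotheses of Theorem~\ref{thm:upper}:
\begin{itemize}
\item[(i)] $\displaystyle\sup_{y\in I_n}|\hat\sigma_\ell^2(y)-\sigma_\ell^2(y)|=O_p(D_n)$;
\item[(ii)] $\displaystyle\sup_{y\in I_n}\sup_z\big|\prob^*\big(\sqrt{b\ell}\{F_n^*(y)-\tilde F_n(y)\}\le z\big)-\Phi(z/\hat\sigma_\ell(y))\big|=O_p(\epsilon_n)$.
\end{itemize}
\end{lem}

\begin{proof}
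The hypotheses give $\ell\le C/h\le C\sqrt n$, and hence $\epsilon_n\le n^{-c}$.

\emph{Moments.} Let $\mu=1+\ell^{2-\beta}\le C\ell B_\ell$. By \eqref{eq:ros}, $\expn T(y)^4\le C\mu$. Splitting each triple of times at its larger gap gives $|\expn T(y)^3|\le C\ell^{1/2}B_\ell$.

The total variation of $T$ on $I_n$ is at most
\[
V=\sqrt\ell\{U_1(y_+)-U_1(y_-)+F(y_+)-F(y_-)\}\le|T(y_+)-T(y_-)|+Cb^{-1/2}\log n .
\]
We have $V\le2\sqrt\ell$ and $b^{-1}=\ell h^2\le C\omega(h)$. So \eqref{eq:cov} and \eqref{eq:ros} give
\[
\|V\|_2\le C\sqrt{\omega(h)}\log n,\qquad\expn V^4\le n^{-c}+\frac C\ell\sum_{k=1}^\ell k^{2-\beta}.
\]
Thus $\expn V^4\le C\mu$ always, and $\expn V^4\le n^{-c}$ when $\beta>2$.

For $d=2,3,4$, since $|T|\le\sqrt\ell$, the variation of $T^d$ is at most $\mathcal V=4\ell^{(d-2)/2}(|T(y_-)|+V)V$. By the Cauchy--Schwarz inequality,
\[
\bn{T(y_-)^d}\le C\ell^{(d-2)/2}\sqrt{\ell\mu/n},\qquad
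\bn{\mathcal V}\le C\ell^{(d-2)/2}\sqrt{\ell/n}\,\big(\mu^{1/4}\|V\|_4+\ell^{1-\beta/2}\big).
\]
Treating $\beta>2$ and $\beta\le2$ separately, we obtain from Lemma~\ref{lem:block} that
\[
\sup_{y\in I_n}\big|\overline{T(y)^d}-\expn T(y)^d\big|=O_p\big(\ell^{(d-2)/2}D_n\big).
\]
Also $\overline{T(y)}=\sqrt{\ell/n}\,Z(y)=O_p(\sqrt{\ell/n})$ uniformly on $I_n$, by Lemma~\ref{lem:local}.

Let $m_d(y)$ be the $d$th conditional moment of $\sqrt\ell\{U_{J_1}(y)-\tilde F_n(y)\}$, so that $m_2=\hat\sigma_\ell^2$. The last two estimates give (i). Since $\ell=O(b)$, they also give
\begin{equation}\label{eq:m34}
\sup_{y\in I_n}\Big(\frac{|m_3(y)|}{\sqrt b}+\frac{m_4(y)}b\Big)=O_p(B_\ell+D_n).
\end{equation}

\emph{Characteristic functions.} Let $\hat\psi_y(u)$ be the conditional characteristic function of the same variable. Its modulus equals that of the block average of $e^{iuT(y)}$. By \eqref{eq:cf}, there are constants $\theta_1,\eta\in(0,1)$ such that
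\[
|\expn e^{iuT(y)}|\le1-2\eta\qquad(y\in I_n,\ 1\le u\le\theta_1\sqrt\ell).
\]
Let $\Delta(u)$ be the supremum over $y\in I_n$ of the distance between the block average of $e^{iuT(y)}$ and its mean. Apply Lemma~\ref{lem:block} with $\mathcal V=\sqrt\ell\,V$, and use $\ell\le C/h$. For $0\le u\le\sqrt\ell$ this gives
\[
\|\Delta(u)\|_2\le Cn^{-1/2}\big(\ell^{1/2}+\ell\|V\|_2+\ell^{(3-\beta)/2}\big)\log n\le C\epsilon_n\log^2n .
\]
By Chebyshev's inequality,
\begin{equation}\label{eq:bad}
\expn\int_1^{\sqrt\ell}\ind\{\Delta(u)>\eta\}\frac{du}u\le C\epsilon_n^2\log^5n=o(\epsilon_n).
\end{equation}

With probability tending to one, $c\le m_2(y)\le\overline{T(y)^2}\le C$ throughout $I_n$. On that event $\Delta$ is Lipschitz with a bounded constant. Using a finite net, we see that with probability tending to one also $\sup_{1\le u\le2}\Delta(u)\le\eta$. We work on the intersection of these events.

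Every characteristic function satisfies $1-|\psi(2u)|^2\le4(1-|\psi(u)|^2)$. Doubling $u$ until it falls in $[1,2]$, we obtain
\[
|\hat\psi_y(u)|^2\le1-\eta u^2/4\qquad(y\in I_n,\ 0\le u\le1).
\]
By Esseen's inequality, the inner supremum in (ii) is at most
\[
C\int_0^{\theta_1\sqrt\ell}\big|\hat\psi_y(u)^b-e^{-bm_2u^2/2}\big|\frac{du}u+Ch .
\]
Taylor's formula gives $|\hat\psi_y(u)-e^{-m_2u^2/2}|\le|m_3|u^3+m_4u^4$. So the integral over $[0,1]$ is at most
\[
C\int_0^1be^{-cbu^2}\big(|m_3|u^2+m_4u^3\big)\,du\le C\Big(\frac{|m_3|}{\sqrt b}+\frac{m_4}b\Big).
\]
The rest of the integral is at most $Ce^{-cb}\log n$ plus the random integral in \eqref{eq:bad}, which does not depend on $y$. Now (ii) follows from \eqref{eq:m34} and \eqref{eq:bad}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $|x|\le\log n$ and $y=\tilde\xi_n+xh$. The estimates below are uniform in $x$. By Lemma~\ref{lem:local}(i), $\tilde\xi_n-\xi_p=O_p(h)$, so all these $y$ lie in $I_n$ with probability tending to one. Lemma~\ref{lem:boot}(ii) gives
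\[
\hat G_n(x)=\prob^*(F_n^*(y)\ge p)=\Phi\Big(\frac{\tilde F_n(y)-p}{h\,\hat\sigma_\ell(y)}\Big)+O_p(\epsilon_n).
\]
Since $\tilde F_n(\tilde\xi_n-)\le p\le\tilde F_n(\tilde\xi_n)$ and $F$ is continuous on $\Np$,
\[
|\tilde F_n(\tilde\xi_n)-p|\le n^{-1/2}|Z(\tilde\xi_n)-Z(\tilde\xi_n-)| .
\]
Thus Lemma~\ref{lem:local}(ii) with $w=h$, followed by the H\"older condition, gives
\[
\frac{\tilde F_n(y)-p}h=\frac{F(y)-F(\tilde\xi_n)}h+O_p\Big(\frac{1+|x|}h\sqrt{\frac{\omega(h)}n}\Big)=xf(\xi_p)+O_p\big((1+x^2)\epsilon_n\big).
\]
By Lemma~\ref{lem:boot}(i) and \eqref{eq:cov}, $\hat\sigma_\ell^2(y)=\sigma^2(\xi_p)+O_p((1+|x|)\epsilon_n)$. Now \eqref{eq:fact} gives $\|\hat G_n-\Phi(\cdot/\tau)\|=O_p(\epsilon_n)$. The theorem follows from Lemma~\ref{lem:true}, since $n^{-s/2}\le Ch^s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $h_n$ solve $nh_n^2\omega(h_n)=1$; then $nh_n^2\to\infty$. In the expression in braces in the theorem, the first term is the larger if $h\ge h_n$, and the second is the larger if $h\le h_n$. In both cases the larger term is at least $\omega(h_n)$.

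We use Example~\ref{ex:cluster} with $g\equiv1$, so that $\xi_p=0$ and $\tau=\sigma(0)$. Lemma~\ref{lem:true}, applied with $s=1$, gives $\|G_n-\Phi(\cdot/\tau)\|=O(n^{-\nu/2})=o(\omega(h_n))$. We may therefore replace $G_n$ by $\Phi(\cdot/\tau)$.

\emph{Small resamples: $h\ge h_n$.} Take $w=w_0h$, where $w_0<1$ is a small constant. Let $X^{(0)}$ be the fresh process and $X^{(1)}$ the sticky process, built from the same variables. Write $\sigma_j$ and $\tilde\xi^{(j)}$ for the corresponding values of $\sigma(0)$ and $\tilde\xi_n$.

Given $(\zeta_t)$, the indicators $\ind\{X_t\le0\}$ have the same means in the two processes. For $t\ge1$, their conditional covariance at times $0$ and $t$ is zero for $X^{(0)}$. For $X^{(1)}$ it is $1/4$ if both times are covered with $u(0)=u(t)$, and zero otherwise. For $t<L$ this event has probability at least $(L-t)\pi(1-\pi)^L$. Hence
\[
\sigma_1^2-\sigma_0^2\ge cwL\ge c\,\omega(h).
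\]

The two series differ only at times when both lie in $\J$. So the two probabilities
\[
\prob^*(\xi_n^*\le\pm h)=\hat G_n^{(j)}\big(\pm1-\tilde\xi^{(j)}/h\big)
\]
do not depend on $j$. Suppose that $|\tilde\xi^{(j)}|\le h$ and $\|\hat G_n^{(j)}-\Phi(\cdot/\sigma_j)\|\le d$ for both $j$. As $\Phi'$ is bounded below on bounded sets,
\[
\Big|\frac{\pm1-\tilde\xi^{(0)}/h}{\sigma_0}-\frac{\pm1-\tilde\xi^{(1)}/h}{\sigma_1}\Big|\le Cd .
\]
Subtracting the expressions for the two signs gives $|\sigma_0^{-1}-\sigma_1^{-1}|\le Cd$. This is impossible if $d$ is a sufficiently small multiple of $\omega(h)$. By Lemma~\ref{lem:local}(i), $\prob(|\tilde\xi^{(j)}|>h)\le C/(nh_n^2)\to0$. So for one of the two processes the error exceeds $d$ with probability at least $1/2-o(1)$.

\emph{Large resamples: $h\le h_n$.} Let $X$ be the sticky process with $w=K\bar h$. By Lemma~\ref{lem:local}(i), we can fix $K\ge4$ so that $\prob(|\tilde\xi_n|>w/4)\le1/4$. Put
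\[
\varepsilon=c_1w^{-1}\sqrt{\omega(w)/n},
\]
which tends to zero. Let $\Lambda$ be the continuous increasing map that is the identity outside $\J$, has slope $1+\varepsilon$ on $[-w/2,w/2]$, and has slope $1-\varepsilon$ on the rest of $\J$.

The process $\Lambda X=(\Lambda(X_t))$ is sticky. Its density is within $2\varepsilon$ of $1$ on $\J$ and equals $1$ elsewhere. It need not belong to the class. By \eqref{eq:KL}, the divergence between the samples from $X$ and $\Lambda X$ is at most $Cn\varepsilon^2w/L\le Cc_1^2$. By Pinsker's inequality, their total variation distance is at most $1/4$ if $c_1$ is small.

Quantiles commute with $\Lambda$. If $|\tilde\xi_n|\le w/4$, then $\Lambda(\tilde\xi_n+h)=\Lambda(\tilde\xi_n)+(1+\varepsilon)h$. Indicating the sample in square brackets, we then have
\[
\hat G_n[\Lambda X](1+\varepsilon)=\hat G_n[X](1).
\]
Let $\tau$ be the value for $X$, and define $d$ by $2d=\Phi((1+\varepsilon)/\tau)-\Phi(1/\tau)$. Let $\mathcal E$ be the set of samples for which $\|\hat G_n-\Phi(\cdot/\tau)\|<d$. The three events $X\in\mathcal E$, $\Lambda X\in\mathcal E$ and $|\tilde\xi_n|\le w/4$ cannot all occur. Therefore
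\[
1\le\prob(X\notin\mathcal E)+\prob(\Lambda X\notin\mathcal E)+\tfrac14\le2\prob(X\notin\mathcal E)+\tfrac12 .
\]
So $\prob(X\notin\mathcal E)\ge1/4$. Since $d\asymp\varepsilon\asymp\bar h^{-1}\sqrt{\omega(\bar h)/n}$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}(i)]
We use the two-point bound \citep[Theorem~2.2]{Tsy}. If two sample laws have ${\rm KL}\le C$, and their functions $G_n$ are at distance at least $2d$, then any estimator errs by at least $d$ with probability at least $e^{-C}/4$ under one of them.

Fix a smooth function $\chi$ supported in $(-1,1)$, with $\chi(0)=1$ and $\int_{-1}^0\chi=\int_0^1\chi=0$. Fix also a smooth function $\vartheta$ supported in $(-p,1-p)$ and vanishing near $0$, with $\int_{-p}^0\vartheta=1=-\int_0^{1-p}\vartheta$. The H\"older norm of $w^s\chi(\cdot/w)$ is bounded uniformly in $w\le1$. There are three cases.

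(a) \emph{Suppose that $s/(2s+2-\nu)<\min(s,\nu)/2$.} Take $w=n^{-1/(2s+2-\nu)}$, and compare the sticky processes with densities $1$ and $1+w^s\chi(\cdot/w)$. By \eqref{eq:KL}, ${\rm KL}\le Cnw^{2s+1}/L\le C$. Both have $\xi_p=0$. The sequence $\ind\{X_t\le0\}$ has the same law under both, so $\sigma(0)$ is the same, while the values of $f(0)$ differ by $w^s$. The error in Lemma~\ref{lem:true} is $o(w^s)$. Hence the functions $G_n$ differ by at least $cw^s=cn^{-\rho(s)}$.

Taking instead $L=1$, $s=1$ and $w=n^{-1/3}$ gives two i.i.d.\ sequences. The same argument then proves the assertion for $\mathcal R_\beta$, because $\nu/2>1/3$ in that class.

(b) \emph{Suppose that $\rho(s)=s/2$,} so that $s<1$. Take $w=n^{-1/2}$, and compare i.i.d.\ samples with densities $1+w^s\chi(\cdot/w)-a\vartheta$, for $a=0$ and $a=w$. Then ${\rm KL}\le Cnw^2=C$ and $\xi_p=a$. Choose $x_0\in(0,1)$ with $\int_0^{x_0}\chi\ne0$. The quantity $\sqrt n\{F(\xi_p+x_0w)-p\}$ equals $x_0+w^s\int_0^{x_0}\chi$ for $a=0$, and equals $x_0$ for $a=w$. By the classical Berry--Esseen theorem, the values $G_n(x_0)$ differ by at least $cw^s-Cw\ge cn^{-s/2}/2$.

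(c) \emph{Suppose that $\rho(s)=\nu/2$.} Take $w=n^{-1/2}$, and compare the fresh processes with densities $1-a_j\vartheta$, where $a_0=(2p-2)w$ and $a_1=0$. By \eqref{eq:KL}, ${\rm KL}\le C$. Process $j$ has $\xi_p=a_j$. With $y_j=a_j+w$ we have $F(y_j)=p+w$ and $G_n^{(j)}(1)=\prob(F_n(y_j)\ge p)$. Put $p_j=\prob(M_0\le y_j)$ and $q_j=\prob(O_0\le y_j)$. Then $p_0=p$, $p_1=1$ and $q_j=p+O(w)$.

Let $N$ be the number of covered times in $\{1,\dots,n\}$, so that $\expn N=2nw$. Put
\[
W_j=n^{-1/2}(p_j-q_j)(N-\expn N),\qquad\varsigma^2=p(1-p).
\]
Given $(\zeta_t)$, the count $nF_n(y_j)$ is a sum of independent Bernoulli variables. Its mean is $np+\sqrt n(1+W_j)$, and its variance is $n\{\varsigma^2+O(w+N/n)\}$. Apply the classical Berry--Esseen theorem on the event $N\le n/2$, whose complement has probability at most $4w$. This gives
\[
G_n^{(j)}(1)=\expn\Phi\big((1+W_j)/\varsigma\big)+O(w).
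\]
For $0\le t<L$, the indicators that times $0$ and $t$ are covered have covariance
\[
(1-\pi)^{L+t}-(1-\pi)^{2L}\asymp(L-t)\pi,
\]
and for $t\ge L$ they are independent. Thus $\Var N\asymp nwL$. By \eqref{eq:ros} and \eqref{eq:clustermix},
\[
\expn(N-\expn N)^4\le C\{(nwL)^2+nwL^3\}\le C(nwL)^2,
\]
since $L\le Cnw$. Hence $\expn W_0^2=O(w^3L)$, $\expn W_1^2\asymp wL$ and $\expn|W_j|^3=O((wL)^{3/2})$. Taylor's formula now gives
\[
G_n^{(1)}(1)-G_n^{(0)}(1)=\frac{\Phi''(1/\varsigma)}{2\varsigma^2}\,\expn W_1^2+O\big(w+(wL)^{3/2}\big).
\]
Here $\Phi''(1/\varsigma)\ne0$, $L\to\infty$ and $wL\asymp n^{-\nu/2}\to0$. So the difference has exact order $n^{-\nu/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}(ii)]
Apply Lemma~\ref{lem:local} with block length $1$, so that $\hat\xi_n-\xi_p=O_p(n^{-1/2})$ and $Z=\sqrt n(F_n-F)$. Integration by parts gives, with probability tending to one,
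\[
\hat f=\int K(u)f(\hat\xi_n+wu)\,du-\frac1{w\sqrt n}\int K'(u)\{Z(\hat\xi_n+wu)-Z(\xi_p)\}\,du .
\]
The first term is $f(\xi_p)+O_p(w^s+n^{-\min(s,1)/2})$. The second is $O_p(n^{-1/2}w^{\nu/2-1})$, which is $O_p(w^s)$ by the choice of $w$. Thus $\hat f-f(\xi_p)=O_p(n^{-\rho(s)})$.

The combination $2\sigma_{2\ell}^2(y)-\sigma_\ell^2(y)$ gives weight $1$ to the autocovariances at lags up to $\ell$, and weights in $[0,1]$ to the others. It therefore differs from $\sigma^2(y)$ by $O(\ell^{1-\beta})=O(n^{-\nu/2})$. Apply Lemma~\ref{lem:boot}(i) to the block lengths $\ell$ and $2\ell$, each with the MBB choice of $b$. In both cases
\[
D_n=O\big(n^{-1/2+1/(4\beta)}+n^{-3\nu/4}\log n\big)=o(n^{-\nu/2}).
\]
Together with \eqref{eq:cov}, this gives $\check\sigma^2-\sigma^2(\xi_p)=O_p(n^{-\nu/2})$. Hence $\|\check G_n-\Phi(\cdot/\tau)\|=O_p(n^{-\rho(s)})$, and Lemma~\ref{lem:true} completes the proof.
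\end{proof}

\section{Conclusion}

For every polynomial mixing exponent $\beta>1$ and every H\"older exponent $s>0$, the minimax rate for estimating the distribution of a sample quantile is $n^{-\rho(s)}$. The exact rate of the hybrid block bootstrap is $n^{-\rho(\min(s,\,1-1/\beta))}$, and it is always attained with $b$ and $\ell$ of the same order.

The lower bounds are worst-case statements: the processes used in them depend on $n$, and an individual process may allow faster convergence. Theorem~\ref{thm:upper} does not cover $b=o(\ell)$, although the lower bounds show that the optimal rates cannot be improved there. The optimal tuning depends on $\beta$ and $s$, and we have not treated its selection from the data.

\end{document}
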